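# MOMENTS AND TAILS IN ARBITRARILY LONG TANDEMS OF QUEUES

Claude

*Autonomous unpublished manuscript*

A tandem of identical single server queues is the simplest network whose size can be sent to infinity. For a fixed network, the moments and tails of delays can be studied by comparison with a $GI/GI/1$ queue, but the resulting bounds deteriorate with the number of stations. We show that the two classical theorems on the isolated queue hold at each station of a tandem, uniformly in its length. First, for every $\alpha>1$, the stationary waiting times have uniformly bounded moments of order $\alpha$ if and only if the service time has a moment of order $\alpha+1$. Second, for regularly varying service times with index larger than 2, and for lognormal and Weibull service times, their tails are uniformly of the order of the integrated tail of the service time. Veraverbeke's exact formula holds uniformly at every arrival rate that carries an ergodic fixed point. Both theorems extend to the infinite tandem. They give the moments and exact tails of the fixed points of the $\cdot/GI/1$ queue, that is, of the Busemann increments of planar last passage percolation with general weights. The main tool is a large deviation bound for geodesics that requires no curvature assumption.

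*AMS subject classifications.* 60K25, 60K35, 90B15, 60F10.

*Key words and phrases.* Tandem queues, fixed point, last passage percolation, Busemann function, subexponential distribution, Veraverbeke's theorem.

**1. Introduction.** This paper shows that the moment and tail theorems for an isolated queue remain true at a station placed behind arbitrarily many copies of itself. Let $a$ be the mean interarrival time, let the service time $\sigma$ have law $F$ and mean $b<a$, and put $\overline F^s(x)=\int_x^\infty \overline F(t)\,dt$. The stationary waiting time of the $GI/GI/1$ queue has a moment of order $\alpha$ if and only if $\mathbf E\sigma^{\alpha+1}<\infty$ [14]. Its tail is equivalent to $\overline F^s(x)/(a-b)$ when $F^s$ is subexponential [21].

Baccelli and Foss [4] extended these results to the maximal dater of a monotone-separable network. They asked about other state variables, and treated the second queue of a tandem (see also [12, 20]). All these results concern a fixed network. For the waiting time $W^{(N)}$ at the $N$th station of a tandem, the general upper bound of [4] is $N\overline F^s(x)/(a-b)$, as $x\to\infty$ with $N$ fixed. It does not say whether congestion builds up along the line.

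The theory of infinite tandems [3, 15, 19] addresses this question at the level of first moments. It constructs fixed points, which are arrival processes that the queue leaves invariant in law, and proves convergence to them. The same objects are the Busemann increments of last passage percolation [10]. Outside the solvable cases, such as exponential or geometric services, we know of no earlier bound on any of their moments of order larger than one, even for bounded service times. The difficulty is that $W^{(N)}$ is a difference of two passage times, each of which involves more and more service times as $N$ grows.

Section 2 puts finite tandems and fixed points in a common framework and recalls the known results that we use.

Section 3 contains the main new estimate, Theorem 3. A long busy period forces the path that determines a departure time to start almost parallel to an axis. We show that this is exponentially unlikely unless some passage time has a large deviation. Newman [18] controls the directions of geodesics under a uniform curvature hypothesis, which is unproved for general weights. We use only Martin's expansion of the shape function near the axis [16]. An averaging argument, related to those of [7, 11], gives a polynomial bound. We then apply this bound at an exponentially larger scale, which is reached in a logarithmic number of steps. The idea of replacing curvature by the existence of many extreme points of the shape appears, for another purpose, in [8].

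Section 4 proves the moment theorem (Theorem 5): for $\alpha>1$,
$$\sup_N\mathbf E\,(W^{(N)})^\alpha<\infty\quad\Longleftrightarrow\quad \mathbf E\sigma^{\alpha+1}<\infty .$$
The same condition governs the waiting time and the interarrival time of a fixed point. The range $\alpha>1$ cannot be extended to $\alpha=1$.

Section 5 gives the tail asymptotics (Theorem 8). In particular, the waiting time $W$ and the interarrival time $\tau$ of an ergodic fixed point satisfy
$$\mathbf P(W>x)\sim\frac{\overline F^s(x)}{a-b},\qquad \mathbf P(\tau>x)\sim\frac{\overline F^s(x)}{\mathbf EW}.$$
Thus delays keep the tail they have at the first station, while the gaps between customers acquire a tail heavier than that of the service time.

Two questions remain. For light-tailed services we obtain the uniform bound $Ce^{-x^\theta}$ for every $\theta<1$, but not an exponential bound. For finite tandems, the uniform order of the tail is obtained at every stable rate, whereas the uniform exact constant is obtained at the rates that carry an ergodic fixed point. Mairesse and Prabhakar [15] conjectured that all stable rates do. This is tied to the differentiability of the shape function, which is the subject of the recent paper [13]. We do not use the results of that paper.

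**2. Basic results on long tandems.**

2.1. *Framework.* Let $\sigma(k,n)$, $(k,n)\in\mathbb Z^2$, be i.i.d. nonnegative weights with law $F$. Columns $k$ represent customers and rows $n$ represent stations. Both are numbered backward: customer $k+1$ precedes customer $k$, and row $n+1$ is upstream of row $n$.

A path has steps $(1,0)$ and $(0,1)$. For $u\le z$, let $G(u,z)$ be the largest weight of a path from $u$ to $z$, both endpoints included. A maximizing path is a *geodesic*. Put
$$o=(0,1),\qquad G_{k,n}=G(o,(k,n)),\qquad \mu(k,n)=\mathbf EG_{k,n}.$$
The *span* of the pair $(k,n)\le(l,m)$ is $(l-k,m-n+1)$. The law of $G(u,z)$ depends only on the span. Joining two paths by a vertical step shows that $\mu$ is superadditive. Finally, put
$$R_{k,1}=G_{k,1},\qquad R_{k,m}=G_{k,m}-G((0,2),(k,m)),\quad m\ge2 .$$
The following lemma is the usual path crossing argument; see [2, 10].

LEMMA 1. *The variable $R_{k,m}$ is nondecreasing in $k$ and nonincreasing in $m$. The sequence $\mu(\cdot,n)$ is concave.*

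PROOF. Suppose that $u'$ is weakly northwest of $u$, that $z$ is weakly northwest of $z'$, and that $u,u'\le z,z'$. Geodesics from $u$ to $z$ and from $u'$ to $z'$ must meet. Exchanging their final parts gives
$$G(u,z)+G(u',z')\le G(u,z')+G(u',z).$$
The choice $u=o$, $u'=(0,2)$ gives the first assertion for $m\ge2$, and the comparisons involving $m=1$ are immediate. For the second assertion, take $u=(1,1)$, $u'=o$, $z=(k,n)$, $z'=(k+1,n)$ and take expectations. □

2.2. *Stochastic assumptions and the shape function.* Unless stated otherwise, we assume the following.

(M). The variance $\varsigma^2$ of $\sigma$ is positive, and $\mathbf E\sigma^{\alpha_0+1}<\infty$ for some $\alpha_0>1$.

This implies $\int_0^\infty\overline F(t)^{1/2}dt<\infty$, which is the hypothesis of the next result.

THEOREM 1 (Martin [16]). *The limit $g(t)=\lim_n\mu(\lfloor tn\rfloor,n)/n$ is finite, concave and continuous on $[0,\infty)$. Moreover,*
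$$g(t)=bt+(2\varsigma+o(1))\sqrt t\quad(t\to\infty),\qquad g(t)=b+(2\varsigma+o(1))\sqrt t\quad(t\to0).\tag{1}$$

Put $\hat g(k,n)=ng(k/n)$, which is nondecreasing in both variables. For $d>b$, put $f(d)=\sup_{t\ge0}(g(t)-dt)<\infty$.

The letters $C,c$ denote positive constants that may change from line to line. They may depend on $F$, on the law of the input and on fixed auxiliary parameters. They never depend on the number $N\le\infty$ of stations.

For $s\ge1$, let $Q(s)$ be the set of sites in $[0,s]\times[1,s\wedge N]$, and put
$$\Delta(s)=\max_{u\le z\text{ in }Q(s)}|G(u,z)-\hat g(\operatorname{span}(u,z))|,\qquad X_L(s)=\sum_{u\in Q(s)}(\sigma(u)-L)^+ .$$

LEMMA 2. *There is $\gamma\in(0,1/2)$ such that*
$$0\le\hat g(k,n)-\mu(k,n)\le C(k\vee n)^{1-\gamma},\qquad \mathbf E\Delta(s)\le Cs^{1-\gamma}.\tag{2}$$
*For every $L>0$,*
$$\Delta(s)\le Cs^{1-\gamma}+\Delta_L(s)+X_L(s)+\mathbf EX_L(s),\tag{3}$$
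*where the random variable $\Delta_L(s)$ satisfies*
$$\mathbf P(\Delta_L(s)>t)\le Cs^4\exp\Big(-\frac{ct^2}{L(s+t)}\Big).\tag{4}$$
*The constants do not depend on $L$.*

The proof is in Section A.1. For $\varepsilon\in(0,\gamma/2]$, define
$$\mathcal G_r=\{\Delta(s)\le s^{1-\varepsilon}\text{ for all }s\ge r\}.$$
This event holds if $\Delta(s)\le s^{1-\varepsilon}/2$ for all dyadic $s\ge r$, where dyadic means a power of 2. Let $p_\varepsilon(r)$ be the probability of $\mathcal G_r^c$ when $N=\infty$. It bounds $\mathbf P(\mathcal G_r^c)$ for every $N$. By (2) and Markov's inequality,
$$p_\varepsilon(r)\le Cr^{-\gamma/2}.\tag{5}$$

2.3. *Fixed points.* An *ergodic fixed point* is a stationary ergodic sequence of interarrival times, independent of the services and with mean $a\in(b,\infty)$, such that the stationary interdeparture sequence of the FIFO queue has the same law. Let $\mathcal S$ be the set of means of ergodic fixed points.

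THEOREM 2 ([15, 19]). *Under* (M), *the set $\mathcal S$ is unbounded. If $F$ has unbounded support and $a\in\mathcal S$, then, for any stationary ergodic input with mean $a$, the interdeparture sequence of the $N$th station converges in law to the ergodic fixed point with mean $a$.*

2.4. *Departure fields.* A *departure field* with $N\le\infty$ rows is an array, defined up to an additive constant, such that
$$D(k,n)=\sigma(k,n)+\max\{D(k+1,n),D(k,n+1)\},\qquad k\ge0,\ 1\le n\le N.\tag{6}$$
We consider three types.

(T) *Finite tandems.* Let $A_k$ be the sum of the first $k$ terms of an i.i.d. nonnegative sequence with mean $a\in(b,\infty)$, independent of the weights. Put $D(k,N+1)=-A_k$ and
$$D(k,n)=\sup_{j\ge k}\{G((k,n),(j,N))-A_j\}.\tag{7}$$
These are the departure times in the stationary FIFO tandem with $N$ stations [3, 4].

(F) *Fixed points.* Use (7) with $A_k$ the partial sums of an ergodic fixed point. The fixed point property makes the joint laws of the weights and of the increments of $D$ consistent in $N$. This defines a field with $N=\infty$.

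(F\*) *Transposed fixed points.* Given a field of type (F), put $D^*(k,n)=D(n-1,k+1)$ and $\sigma^*(k,n)=\sigma(n-1,k+1)$. These also satisfy (6).

In all three cases, deleting the first column does not change the law of the field. Deleting the first row leaves a field of the same type with $N-1$ rows, whose weights and increments are independent of the weights of the deleted row.

The *critical path* from a site follows the maximizer in (6). Ties are broken by a fixed rule, which is mirrored for (F\*). This path is a geodesic between any two of its sites. For $k\le j$ and $m\le n\le N$,
$$D(k,m)\ge G((k,m),(j,n))+D(j,n+1),\tag{8}$$
with equality if the critical path from $(k,m)$ leaves row $n$ at column $j$.

Let $\pi(n)$ be the column at which the critical path from $o$ leaves row $n$. If this path reaches column $l$, the supremum (7) defining $D(0,1)$ can be restricted to $j\ge l$. Since $G_{j,N}-A_j\to-\infty$, it follows that $\pi(n)<\infty$ for types (T) and (F). For (F\*), finiteness follows from the next lemma.

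LEMMA 3. *There is $V_0\ge1$, independent of $N$ and $\varepsilon$, with the following properties.*

(i) *For type* (T), $\mathbf P(\pi(N)>V_0(N\vee r),\ \mathcal G_r)\le Ce^{-cr}$.

(ii) *For types* (F) *and* (F\*), $\mathbf P(\pi(n)>V_0n)\to0$ *as $n\to\infty$.*

(iii) *For type* (F), *$(D(0,1)-D(0,n+1))/n\to f(a)$ a.s., and $\mathbf E[D(0,1)-D(0,2)]=f(a)>b$.*

PROOF. Put $d_1=(2b+a)/3$ and $d_2=(b+2a)/3$. In case (T), Chernoff's bound shows that $A_j\ge d_2j$ for all $j\ge r$, except with probability $Ce^{-cr}$. If $\mathcal G_r$ also holds and $r$ is large, then
$$G_{j,N}-A_j\le Nf(d_1)+d_1j+j^{1-\varepsilon}-d_2j\le Nf(d_1)-(a-b)j/6$$
for all $j\ge N\vee r$. The left-hand side is nonnegative at $j=\pi(N)$. This proves (i).

In case (F), $\pi(n)$ maximizes $G_{j,n}+D(j,n+1)-D(0,n+1)$ over $j\ge0$. By (5) and the ergodic theorem, this expression differs from $n\varphi(j/n)$, where $\varphi(t)=g(t)-at$, by $o(n+j)$, uniformly in $j$ and in probability. By (1), $\varphi$ tends to $-\infty$ linearly and attains its maximum only on a compact subset of $(0,\infty)$. Hence $f(a)>\varphi(0)=b$ and, for $V_0$ large,
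$$\mathbf P(n/V_0\le\pi(n)\le V_0n)\to1 .$$
The upper inequality gives (ii) for (F), and the lower one gives it for (F\*). We also obtain the convergence in (iii) in probability. The variables $D(0,n)-D(0,n+1)$ are nonnegative and stationary in $n$, so Birkhoff's theorem completes the proof. □

2.5. *Waiting times.* For any field, put
$$W=D(0,1)-D(0,2)-\sigma(0,1),\qquad S_k=\sum_{j=1}^k\sigma(j,1),\qquad B_k=D(0,2)-D(k,2).$$
By (8),
$$W=\sup_{k\ge0}(S_k-B_k)=S_{\pi(1)}-B_{\pi(1)},\tag{9}$$
and the sequences $S$ and $B$ are independent. For type (T), $W$ is $W^{(N)}$. For (F), it is the waiting time of the fixed point. For (F\*), the independent sum $W+\sigma(0,1)$ has the law of the interarrival time $\tau$ of the fixed point.

The increments of $B$ are stationary with mean $\bar a$, and $B_k/k\to\bar a$ a.s. Here $\bar a=a$ for (T) and (F), and $\bar a=f(a)$ for (F\*).

If $N\ge2$, then (6) gives $B_k\ge S'_k:=\sum_{j=0}^{k-1}\sigma(j,2)$. Put
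$$U_K=\max_{0\le k\le K}(S_k-bk),\qquad U'_K=\max_{0\le k\le K}(bk-S_k').$$
Then $W\le U_K+U'_K$ on the event $\{\pi(1)\le K\}$. Since the weights are nonnegative, the exponential maximal inequality gives
$$\mathbf P(U'_K>y)\le\exp\big(-y^2/(2K\mathbf E\sigma^2)\big).\tag{10}$$

**3. Bounds for the critical path.** The results of this section hold for all three types of field.

3.1. *The cost of a change of direction.*

LEMMA 4. *For each $\delta>0$ there is $v(\delta)\ge1$ with the following property. Let $w=(k,n)$ and $y=(l,m)$, with $k,l\ge0$ and $n,m\ge1$. Suppose that, for some $v\ge v(\delta)$, the interval $[v,(1+\delta)v]$ lies between $k/n$ and $(k+l)/(n+m)$. Then*
$$\hat g(w+y)-\hat g(w)-\hat g(y)\ge n .$$

PROOF. Let $\ell$ be an affine majorant of $g$ that touches $g$ at $t=(k+l)/(n+m)>0$. The function $h=\ell-g$ is convex and nonnegative, and it vanishes at $t$. The left-hand side equals $nh(k/n)+mh(l/m)$. Since $h$ is monotone between $t$ and $k/n$,
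$$h(k/n)\ge\frac{h(v)+h((1+\delta)v)}2-h\big((1+\tfrac\delta2)v\big)=g\big((1+\tfrac\delta2)v\big)-\frac{g(v)+g((1+\delta)v)}2 .$$
By (1), the last expression is equivalent to a positive multiple of $\sqrt v$ as $v\to\infty$. □

3.2. *A polynomial bound.*

LEMMA 5. *There is $V\ge V_0$ such that, for all $n\ge1$,*
$$\mathbf P(\pi(n\wedge N)>Vn)\le Cn^{-\gamma/2}.$$

PROOF. Fix an integer $v\ge\max(4V_0,v(1))$ and put $V=3v$. We show that, for every finite $N'$ with $n\le N'\le N$,
$$\mathbf P(\pi(n)>Vn,\ \pi(N')\le V_0N')\le Cn^{-\gamma}.\tag{11}$$
This suffices. For (F) and (F\*), let $N'\to\infty$ and use Lemma 3(ii). For (T), use Lemma 3(i) with $r=n$ and (5), together with (11) for $N'=N$ when $n\le N$.

Put $w=(vn,n)$ and $e=\hat g-\mu$. Superadditivity gives $0\le e(jw)\le je(w)$. Let $M=\lfloor N'/n\rfloor$ and $J=\lceil M/2\rceil$. Then
$$\sum_{j=J}^M\big[\mu((j+1)w)-\mu(jw)-\mu(w)\big]=(M-J+1)e(w)+e(Jw)-e((M+1)w)\le(M+1)e(w).$$
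The sum has at least $(M+1)/2$ terms. We can therefore fix $j\in[J,M]$ for which the bracket is at most $2e(w)$.

Put $z=jw$ and $u=(-vn,1-n)$. The site $u$ lies outside the field; we use additional independent weights there. The variable
$$\psi=G(u,z)-G(u,(0,0))-G(o,z)$$
is nonnegative, and its mean is the chosen bracket. Thus $\mathbf E\psi\le Cn^{1-\gamma}$ by (2).

Suppose that the event in (11) occurs. We claim that some geodesic from $o$ to $z$ contains a site $y=(Vn,m)$ with $m\le n$. Since $N'/4\le jn\le N'$, the site $z$ is weakly southeast of $(\pi(N'),N')$. A geodesic from $o$ to $z$ that contains no such site must therefore meet the critical path after the latter has reached column $Vn$. Replacing its initial part by the critical path proves the claim.

For this $y$, we have $G(u,z)-G(o,z)\ge G(u,y)-G(o,y)$. Hence
$$\psi\ge G(u,y)-G(u,(0,0))-G(o,y)\ge\hat g(w+y)-\hat g(w)-\hat g(y)-3\Delta',$$
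where $\Delta'$ has the law of $\Delta(4vn)$ for $N=\infty$. The ratio of the coordinates is $v$ for $w$, and at least $2v$ for $w+y$. Lemma 4 gives $\psi+3\Delta'\ge n$. Markov's inequality and (2) now prove (11). □

3.3. *An exponential bound.* The next theorem is the key step. It transports an atypical direction from scale $r$ to scale $r^r$, where Lemma 5 makes it extremely unlikely.

THEOREM 3. *For every $\varepsilon\in(0,\gamma/2]$ and every integer $r\ge1$,*
$$\mathbf P\big(\pi(r\wedge N)>r^{1+\varepsilon/2},\ \mathcal G_r\big)\le Ce^{-cr}.$$

PROOF. We may assume that $r$ is large. By Lemma 3(i), we may also assume that $N>r$. Define $\delta$ by $1+\delta=(1+\varepsilon/2)^{\varepsilon/4}$, and put
$$J=\Big\lceil\frac{\log r}{\log(1+\varepsilon/2)}\Big\rceil,\qquad v_j=\frac{r^{\varepsilon/2}}{(1+\delta)^j},\qquad n_0=r,\qquad n_{j+1}=\lceil n_j^{1+\varepsilon/2}\rceil\wedge N .$$
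Then $v_J\ge r^{\varepsilon/4}/2\ge\max(V,v(\delta))$ and $n_J\ge r^r\wedge N$.

We show by induction that, on the event of the theorem,
$$\pi(n_j)>v_jn_j,\qquad 0\le j\le J.\tag{12}$$
This holds for $j=0$. Suppose that it holds for $j$ and fails for $j+1$. Then $n_{j+1}>n_j$. The sites $w=(\pi(n_j),n_j)$ and $w'=(\pi(n_{j+1}),n_{j+1})$ belong to $Q(2n_j^{1+\varepsilon})$. Since the critical path is a geodesic,
$$G(o,w')=G(o,w)+G(w+(0,1),w').$$
The interval $[v_{j+1},v_j]$ lies between the coordinate ratios of $w$ and $w'$. Lemma 4, with $y=w'-w$, gives
$$n_j\le3\Delta(2n_j^{1+\varepsilon})\le6n_j^{1-\varepsilon^2}.$$
This is impossible for large $r$, which proves (12).

If $n_J=N$, then (12) gives $\pi(N)>V_0N$, and Lemma 3(i) applies. Otherwise $n_J\ge r^r$ and $\pi(n_J)>Vn_J$. By Lemma 5, this has probability at most $Cr^{-\gamma r/2}$. □

3.4. *Lower bounds for departure processes.*

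LEMMA 6. *Let $N\ge2$. There is $d_0>b$, independent of $N$, such that*
$$\mathbf P(B_k<d_0k\text{ for some }k\ge y)\le Cy^{-\gamma/2},\qquad y\ge1.\tag{13}$$
*Moreover, for $\varepsilon\in(0,\gamma/2]$, $k\ge1$ and $r=\lfloor k^{1-\varepsilon}\rfloor$,*
$$\mathbf P(B_k<bk+k^{1-\varepsilon})\le2p_\varepsilon(r)+Ce^{-cr}.\tag{14}$$

PROOF. After deleting the first row, it is enough to prove these bounds for $\tilde B_k=D(0,1)-D(k,1)$ in a field with $N\ge1$. Take $d_1,d_2$ from the proof of Lemma 3, and fix $\delta_0\in(0,1)$ with $\delta_0g(1)\le d_2-d_1$.

Let $1\le r\le\delta_0k$. Suppose that the critical path from $(k,1)$ leaves row $r\wedge N$ at a column $j\le(1+\delta_0)k$. For type (T), suppose also that $A_k\ge d_2k$, which fails with probability at most $Ce^{-ck}$. We claim that
$$\tilde B_k\ge bk+c\sqrt{kr}-2\Delta(2k).\tag{15}$$

If $N\ge r$, then (8) and concavity give
$$\tilde B_k\ge G(o,(j,r))-G((k,1),(j,r))\ge kg'(2k/r)-2\Delta(2k),$$
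where $g'$ is the right derivative. We have $g'(t)\ge(g(4t)-g(t))/(3t)$, and $g'$ is nonincreasing. So (1) gives $g'(t)\ge b+c/\sqrt t$ for $t\ge1$, and (15) follows.

If $N<r$, the field is of type (T) and $D(0,1)\ge0$. Then
$$\tilde B_k\ge A_j-G((k,1),(j,N))\ge A_k-\delta_0kg(1)-\Delta(2k)\ge d_1k-\Delta(2k),$$
which again gives (15).

Take first $r=\lfloor\delta_0k/V\rfloor$. Lemma 5, (2) and (15) give $d_*>b$ such that $\mathbf P(\tilde B_k<d_*k)\le Ck^{-\gamma/2}$. Fix $d_0\in(b,d_*)$ and sum this bound along a geometric sequence of values of $k$ with ratio sufficiently close to 1. Since $\tilde B$ is nondecreasing, (13) follows.

Take next $r=\lfloor k^{1-\varepsilon}\rfloor$. For large $k$, we have $r^{1+\varepsilon/2}\le\delta_0k$, and on $\mathcal G_r$ the right-hand side of (15) exceeds $bk+k^{1-\varepsilon}$. Theorem 3, applied to the field shifted by $k$ columns, gives (14). □

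**4. Integrability of stationary waiting times.**

4.1. *Upper bound queue.* For $d>b$, put
$$M_d=\sup_{k\ge0}(S_k-dk).$$
This is the stationary waiting time of the $D/GI/1$ queue that uses the service times of the station under study. The next theorem compares $W$ with $M_{d_0}$.

THEOREM 4. *There is $\kappa>0$ with the following property. If $\alpha\ge\alpha_0$, $\mathbf E\sigma^{\alpha+1}<\infty$ and $\eta\in(0,1)$, then, for all three types of field and all $N\ge2$,*
$$\mathbf P\big(W>x,\ M_{d_0}\le(1-\eta)x\big)\le Cx^{-\alpha-\kappa}.$$

PROOF. Put $\nu=\gamma/4$ and $k_0=x^{1+\nu}$, and let $x$ be large. We distinguish two cases according to the size of $\pi(1)$.

*Short busy periods.* Suppose that $k=\pi(1)\le k_0$. On the event of the theorem, (9) gives $B_k<d_0k-\eta x$, and in particular $k>\eta x/d_0$. By (13), the probability that such a $k$ exists is at most $Cx^{-\gamma/2}$.

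In addition, $U_{k_0}>x/2$ or $U'_{k_0}>x/2$. The second event is negligible by (10). The first is independent of $B$. The Fuk–Nagaev inequality for maxima [17] gives
$$\mathbf P(U_{k_0}>x/2)\le Ck_0x^{-\alpha-1}+Ce^{-cx^2/k_0}\le Cx^{\nu-\alpha}.$$
This case therefore contributes at most $Cx^{-\alpha-\gamma/4}$.

*Long busy periods.* We now bound $\mathbf P(W>x,\ \pi(1)>k_0)$. Let $\varepsilon>0$ be small, depending on $\alpha$. For dyadic $s$, put $L=s^{1-3\varepsilon}$, and let $H_s$ be the event that some weight in $Q(s)$ exceeds $L$. The probabilities $\mathbf P(H_s)\le Cs^2L^{-\alpha-1}$ are summable, so only finitely many $H_s$ occur. Also $\mathbf EX_L(s)\le Cs^2L^{-\alpha}=o(s^{1-\varepsilon})$. By (3) and (4),
$$\mathbf P(\Delta(s)>s^{1-\varepsilon}/2,\ H_s^c)\le Ce^{-cs^\varepsilon}.$$

Let $r_0$ be the dyadic number in $[x^{1+\nu/2},2x^{1+\nu/2})$. By Theorem 3, outside an event of probability $Ce^{-cx^\varepsilon}$, the following implication holds for every dyadic $r\ge r_0$:
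$$\text{no }H_s\text{ with }s\ge r\text{ occurs}\quad\Longrightarrow\quad\pi(r\wedge N)\le r^{1+\varepsilon}.\tag{16}$$
We work outside this exceptional event. Since $r_0^{1+\varepsilon}\le k_0$, the inequality $\pi(1)>k_0$ forces some $H_s$ with $s\ge r_0$ to occur. Take the largest such $s$, and put $m=(2s)\wedge N$ and $K=\lfloor(2s)^{1+\varepsilon}\rfloor$. By (16), $\pi(m)\le K$. Then (8) and Lemma 1 give
$$W\le R_{\pi(m),m}\le R_{K,m}.$$

Now regard $s$ as deterministic, with $K,m,L$ as above. Let $H'_s\supset H_s$ be the event that some weight in $[0,K]\times[1,m]$ exceeds $L$. Markov's inequality gives
$$\mathbf P(W>x,\ \pi(1)>k_0)\le Ce^{-cx^\varepsilon}+\frac1x\sum_{s\ge r_0\text{ dyadic}}\mathbf E[R_{K,m};H_s'].\tag{17}$$
The event $H'_s$ is invariant under permutations of the $m$ rows. With $G_{K,0}=0$, it follows that
$$\mathbf E[R_{K,i};H'_s]=\mathbf E[G_{K,i};H'_s]-\mathbf E[G_{K,i-1};H'_s],\qquad 1\le i\le m.$$
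Sum over $i$ and use $R_{K,m}\le R_{K,i}$. Then sum over the possible positions of a weight exceeding $L$, and separate that weight from the others. This gives
$$m\,\mathbf E[R_{K,m};H'_s]\le\mathbf E[G_{K,m};H'_s]\le(K+1)m\big(\mathbf E[\sigma;\sigma>L]+\mu(K,m)\overline F(L)\big).$$
Since $L\le K$ and $\mu(K,m)\le CK$, we get
$$\mathbf E[R_{K,m};H'_s]\le CK^2L^{-\alpha-1}\le Cs^{1-\alpha+(3\alpha+5)\varepsilon}.$$
For $\varepsilon$ small enough, (17) is thus at most $Cx^{-\alpha-\nu(\alpha_0-1)/4}$. The theorem holds with $\kappa=\min\{\gamma/4,\nu(\alpha_0-1)/4\}$. □

4.2. *Lower bound.* The following argument is classical; compare [4], Theorem 4.

LEMMA 7. *Let $d>b$, $L\ge0$ and $q>0$ be such that $\mathbf P(B_k-S_{k-1}\le L+k(d-b))\ge q$ for all $k\ge1$. Then*
$$\mathbf P(W>x)\ge q\Sigma(x)-\Sigma(x)^2,\qquad \Sigma(x)=\sum_{k\ge1}\overline F(x+L+k(d-b)).$$
*The hypothesis always holds with $d=b+2\bar a$, $L=0$ and $q=1/2$.*

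PROOF. Intersect the event in the hypothesis with the independent event $\{\sigma(k,1)>x+L+k(d-b)\}$. On this intersection $W>x$, by (9). Apply Bonferroni's inequality to the union over $k$. The last assertion follows from $\mathbf EB_k=\bar ak$. □

4.3. *The moment theorem.*

THEOREM 5. *Let $\alpha>1$.*

(i) *For any service law and any renewal input with $b<a<\infty$,*
$$\sup_{N\ge1}\mathbf E\,(W^{(N)})^\alpha<\infty\quad\Longleftrightarrow\quad\mathbf E\sigma^{\alpha+1}<\infty .$$

(ii) *Under* (M), *the waiting time $W$ and the interarrival time $\tau$ of any ergodic fixed point satisfy*
$$\mathbf EW^\alpha<\infty\quad\Longleftrightarrow\quad\mathbf E\tau^\alpha<\infty\quad\Longleftrightarrow\quad\mathbf E\sigma^{\alpha+1}<\infty .$$

PROOF. The case $N=1$ is the theorem of [14], which also gives necessity in (i). If $\sigma$ is constant, then $W^{(N)}=0$ for $N\ge2$.

Suppose that $\sigma$ is not constant and $\mathbf E\sigma^{\alpha+1}<\infty$. Then (M) holds with $\alpha_0=\alpha$. For all three types and all $N\ge2$, Theorem 4 gives
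$$\mathbf P(W>x)\le\mathbf P(M_{d_0}>x/2)+Cx^{-\alpha-\kappa}.$$
Since $\mathbf EM_{d_0}^\alpha<\infty$ by [14], this proves sufficiency in (i) and (ii).

Conversely, Lemma 7 gives $\mathbf P(W>x)\ge c\overline F^s(x+2\bar a)$ for large $x$. Applied to types (F) and (F\*), this proves necessity in (ii). □

REMARK 1. Part (i) is false for $\alpha=1$. There are laws with finite variance for which $G_{n,n}/n\to\infty$ [9]. The mean delay per station is then unbounded. The exact condition for the finiteness of $g$ is given in [5].

4.4. *Lighter tails.* Call a function $\Lambda$ *admissible with exponent $\theta\in(0,1)$* if, for large $x$, the ratio $\Lambda(x)/x^\theta$ is nonincreasing, while $\Lambda(x)/\log x$ is nondecreasing and unbounded. The next lemma is proved in Section A.2.

LEMMA 8. *Let $\Lambda$ be admissible with exponent $\theta$, and suppose that $\overline F(x)\le e^{-\Lambda(x)}$ for large $x$. Put $\varepsilon=\min\{\gamma/4,(1-\theta)/7\}$. Then, for $N\ge2$ and large $x$ and $k$,*
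$$\mathbf P(\pi(1)>x^{1+4\varepsilon})\le Ce^{-\Lambda(x)},\qquad \mathbf P(B_k<bk+k^{1-\varepsilon})\le Ce^{-\Lambda(k^{1-3\varepsilon})}.$$

THEOREM 6. *If $\mathbf Ee^{t\sigma}<\infty$ for some $t>0$, then $\sup_N\mathbf P(W^{(N)}>x)\le Ce^{-x^\theta}$ for every $\theta\in(0,1)$. The same bound holds for the waiting time and the interarrival time of an ergodic fixed point.*

PROOF. The case $N=1$ is classical. For $N\ge2$, apply Lemma 8 with $\Lambda(x)=x^\theta$, and put $K=x^{1+4\varepsilon}$. Bernstein's maximal inequality and (10) give $\mathbf P(U_K+U_K'>x)\le Ce^{-cx^{1-4\varepsilon}}$, and $1-4\varepsilon>\theta$. This bounds the tail of $W$ for all three types. For $\tau$, use type (F\*) with a slightly larger exponent. □

**5. Exact tail asymptotics.**

5.1. *Assumptions.* In this section, we assume that $F^s$ is subexponential and that one of the following conditions holds.

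(SE1). $\overline F$ is regularly varying with index $-\beta$, where $\beta>2$.

(SE2). $\Lambda=-\log\overline F$ is admissible.

Each implies (M). The second covers the lognormal laws and the Weibull laws with any shape parameter in $(0,1)$. We use the standard facts [4, 21] that $F^s$ is long tailed, that $\overline F=o(\overline F^s)$, and that
$$\mathbf P(M_d>x)\sim\frac{\overline F^s(x)}{d-b},\qquad d>b.\tag{18}$$

5.2. *Typical event.* The next theorem says that a large delay at a station is caused by the service times of that station, however many stations precede it.

THEOREM 7. *There is a function $h(x)\to\infty$ such that $\overline F^s(x-h(x))\sim\overline F^s(x)$ and, for all three types of field and uniformly in $N\ge2$,*
$$\mathbf P\big(W>x,\ M_{d_0}\le x-h(x)\big)=o(\overline F^s(x)).$$

PROOF. Under (SE1), fix $\alpha_0\in(1,\beta-1)$. Since $\kappa$ does not depend on $\alpha$, we can choose $\alpha\in[\alpha_0,\beta-1)$ with $\alpha+\kappa>\beta-1$. The bound of Theorem 4 is then $o(\overline F^s(x))$ for each fixed $\eta$. Take $h(x)=\eta(x)x$, where $\eta(x)\to0$ sufficiently slowly. The proof under (SE2) is in Section A.3. □

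5.3. *Veraverbeke's theorem in a long tandem.*

THEOREM 8. *Under the assumptions of Section 5.1, the following statements hold.*

(i) *For any renewal input with $b<a<\infty$, there are $c,C,x_0$ such that*
$$c\overline F^s(x)\le\mathbf P(W^{(N)}>x)\le C\overline F^s(x)\qquad\text{for all }N\ge1,\ x\ge x_0 .$$

(ii) *If in addition $a\in\mathcal S$, then*
$$\lim_{x\to\infty}\ \sup_{N\ge1}\left|\frac{\mathbf P(W^{(N)}>x)}{\overline F^s(x)}-\frac1{a-b}\right|=0 .$$

(iii) *For an ergodic fixed point with mean $a$, we have $\mathbf EW=f(a)-b$ and*
$$\mathbf P(W>x)\sim\frac{\overline F^s(x)}{a-b},\qquad\mathbf P(\tau>x)\sim\frac{\overline F^s(x)}{\mathbf EW}.$$

PROOF. The case $N=1$ is Veraverbeke's theorem, so let $N\ge2$. Part (i) follows from Theorem 7, (18) and Lemma 7.

For (ii) and (iii), we first show that, for every $\eta>0$,
$$\lim_{L\to\infty}\ \sup_N\ \mathbf P\big(|B_k-\bar ak|>L+\eta k\text{ for some }k\big)=0.\tag{19}$$
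For a single field, this is the strong law of large numbers. Consider now type (T) with $a\in\mathcal S$, and fix $\eta'>0$. Since $\mathbf EB_l=al$,
$$\mathbf E|B_l-al|=2\mathbf E(al-B_l)^+.$$
By Theorem 2, the right-hand side converges as $N\to\infty$ to the same quantity for the fixed point, which is $o(l)$. Hence there are $l$ and $N_0$ such that $\mathbf E|B_l-al|\le\eta'l$ for all $N\ge N_0$. By the maximal ergodic inequality, with probability at least $1-\eta'/\eta$ we have $|B_{jl}-ajl|\le\eta jl$ for all $j$. Since $B$ is nondecreasing, this implies $|B_k-ak|\le\eta k+(a+\eta)l$ for all $k$. The strong law covers the finitely many $N<N_0$. This proves (19).

Let $d>\bar a$ and $q<1$. By (19), the hypothesis of Lemma 7 holds for some $L$ independent of $N$. Thus, uniformly in $N$,
$$\mathbf P(W>x)\ge(q+o(1))\frac{\overline F^s(x)}{d-b}.$$

Now let $d\in(b,\bar a)$, and put $\Gamma_x=\{B_k\ge dk-h(x)\text{ for all }k\}$. On this event, $W\le M_d+h(x)$. The event is independent of $M_{d_0}$, so Theorem 7 gives
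$$\mathbf P(W>x)\le\mathbf P(M_d>x-h(x))+\mathbf P(\Gamma_x^c)\,\mathbf P(M_{d_0}>x-h(x))+o(\overline F^s(x)).$$
By (18) and (19), the right-hand side is $(1+o(1))\overline F^s(x)/(d-b)$, uniformly in $N$.

Letting $d\to\bar a$ and $q\to1$, we obtain $\mathbf P(W>x)\sim\overline F^s(x)/(\bar a-b)$. This proves (ii) and the first equivalence in (iii). For type (F\*), $\bar a-b=f(a)-b$, which is the mean waiting time of the fixed point by Lemma 3(iii). Adding an independent service time does not change the asymptotics, because $F^s$ is subexponential and $\overline F=o(\overline F^s)$. This gives the tail of $\tau$. □

EXAMPLE. Take a Poisson input with $a\in\mathcal S$ and Pareto services with $2<\beta\le3$. An interdeparture time at station $N$ is at most one interarrival time plus $N$ service times, so it has finite variance. The limit as $N\to\infty$ has tail index $\beta-1$, and hence infinite variance. Nevertheless, the waiting times at all stations, including those of the infinite tandem, have the same tail asymptotics as the waiting time at the first station.

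## APPENDIX

**A.1. Proof of Lemma 2.** It is enough to treat $N=\infty$. Superadditivity gives $\mu\le\hat g$, so all passage times in $Q(s)$ have mean at most $Cs$. Let $\Delta^0(s)$ be the maximum of $|G(u,z)-\mathbf EG(u,z)|$ over $u\le z$ in $Q(s)$. Let $\Delta_L(s)$ be the same maximum for the weights $\sigma(u)\wedge L$. Then
$$\Delta^0(s)\le\Delta_L(s)+X_L(s)+\mathbf EX_L(s).\tag{20}$$

Let $Z$ be a truncated passage time divided by $L$. Setting one weight to zero decreases $Z$ by at most 1, and the sum of these decreases over all sites is at most $Z$. For such a self-bounding function of independent variables, [6] gives
$$\mathbf P(|Z-\mathbf EZ|>t)\le2\exp\big(-t^2/(2\mathbf EZ+2t/3)\big).$$
A union bound yields (4).

Take $L=s^{1-\zeta}$ with $\zeta>0$ small. Integrating (4) gives $\mathbf E\Delta_L(s)\le Cs^{1-\zeta/3}$, and (M) gives $\mathbf EX_L(s)\le Cs^{2-\alpha_0(1-\zeta)}$. Hence $\mathbf E\Delta^0(s)\le Cs^{1-\gamma}$ for some $\gamma\in(0,1/2)$.

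It remains to compare $\mu$ with $\hat g$. We use a doubling argument, as in [1]. Split a path from $o$ to $(2k,2n)$ where it leaves row $n$. With $s=k\vee n$, the concavity in Lemma 1 gives
$$\mu(2k,2n)\le\max_{0\le j\le2k}\{\mu(j,n)+\mu(2k-j,n)\}+2\mathbf E\Delta^0(2s)\le2\mu(k,n)+Cs^{1-\gamma}.$$
Iterating, we get
$$\hat g(k,n)=\lim_i2^{-i}\mu(2^ik,2^in)\le\mu(k,n)+Cs^{1-\gamma}.$$
Together with (20), this proves (2) and (3). □

**A.2. Proof of Lemma 8.** Write $\lambda(y)=\Lambda(y)/y$, which is nonincreasing for large $y$. Let $s$ be large and dyadic, and put $L=s^\varepsilon$ and $y=s^{1-\varepsilon}/8$. Fix $q$ with $(1-2\varepsilon)/(1-\varepsilon)<q<1$.

For $L<t\le y$, we have $\lambda(y)t\le\Lambda(t)$. Therefore
$$\mathbf E\big[e^{q\lambda(y)(\sigma-L)^+};\sigma\le y\big]\le1+\mathbf E\big[e^{q\Lambda(\sigma)};\sigma>L\big]\le1+Ce^{-(1-q)\Lambda(L)}=1+o(s^{-2}).$$
Chernoff's bound gives
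$$\mathbf P(X_L(s)>y)\le2s^2e^{-\Lambda(y)}+Ce^{-q\Lambda(y)}\le Cs^{-1}e^{-\Lambda(s^{1-2\varepsilon})}.$$
The last step uses the choice of $q$ and the fact that $\Lambda(t)/\log t$ is nondecreasing and unbounded.

By (4), $\mathbf P(\Delta_L(s)>y)\le Cs^4e^{-cs^{1-3\varepsilon}}$. This satisfies the same bound, since $1-3\varepsilon>\theta$. Also $\mathbf EX_L(s)\to0$. Using (3) and summing over dyadic $s\ge r$, we obtain
$$p_\varepsilon(r)\le Ce^{-\Lambda(r^{1-2\varepsilon})}.$$
The first assertion of the lemma follows from Theorem 3 with $r=\lceil x^{1+3\varepsilon}\rceil$. The second follows from (14). □

**A.3. Proof of Theorem 7 under (SE2).** Keep the notation $\lambda(y)=\Lambda(y)/y\le Cy^{\theta-1}$. For large $y$ and $0\le z\le y/2$, the two monotonicity conditions on $\Lambda$ give
$$\frac{\lambda(y)z}{\log y}\le\Lambda(y)-\Lambda(y-z)\le\lambda(y)z.\tag{21}$$

We first prove a random walk estimate of a standard kind: for large $y$ and $1\le K\le y^2$,
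$$\mathbf P(U_K>y)\le CK\overline F(y)e^{CK\lambda(y)^2}.\tag{22}$$
Write $\lambda=\lambda(y)$, and fix $q\in(1,2^{1-\theta})$. For large $t\le y/2$, we have $\Lambda(t)\ge2^{1-\theta}\lambda t$. The variable $\xi=\sigma\mathbf 1\{\sigma\le y/2\}-b$ therefore satisfies $\mathbf E\xi\le0$ and $\mathbf E[\xi^2e^{q\lambda\xi^+}]\le C$. Hence $\mathbf Ee^{q\lambda\xi}\le e^{C\lambda^2}$.

Let $U$ be the maximum of a walk with at most $K$ such increments. Then $\mathbf P(U>t)\le e^{-q\lambda t+CK\lambda^2}$, and so $\mathbf Ee^{\lambda U}\le Ce^{CK\lambda^2}$. Split the event $\{U_K>y\}$ according to the number of service times exceeding $y/2$.

1. If there is none, the probability is at most $\mathbf P(U>y)\le\overline F(y)e^{CK\lambda^2}$.
2. If there is exactly one, it is at most $K\,\mathbf E\overline F((y-U)\vee(y/2))\le K\overline F(y)\mathbf Ee^{\lambda U}$, by (21).
3. If there are at least two, it is at most $K^2\overline F(y/2)^2\le K^2e^{-2^{1-\theta}\Lambda(y)}\le C\overline F(y)$.

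This proves (22).

Take $\varepsilon$ as in Lemma 8, and put $h(x)=2d_0x^\varepsilon$. Integrating the upper bound in (21) gives $\overline F^s(x-h(x))\le e^{\lambda(x)h(x)}\overline F^s(x)$, so $\overline F^s(x-h(x))\sim\overline F^s(x)$.

On the event of Theorem 7, the index $k=\pi(1)$ satisfies $B_k<d_0k-h(x)$, and hence $k>2x^\varepsilon$. By Lemma 8, we may discard the event $k>x^{1+4\varepsilon}$, whose probability is $O(\overline F(x))$. Thus $K\le k<2K$ for some dyadic $K\in[x^\varepsilon,x^{1+4\varepsilon}]$. For each such $K$, there are two cases.

*Case $B_k\ge bk+k^{1-\varepsilon}$.* Put $z=K^{1-\varepsilon}/2$ and $y=x+2z$. Then $U_{2K}>y$. By independence, (13) and (22), the probability of this case is at most
$$CK^{1-\gamma/2}\,\overline F(y)\,e^{CK\lambda(y)^2}.$$
We have $K^\varepsilon\lambda(y)\log y\to0$, uniformly in $K$. The lower bound in (21) therefore gives, for large $x$,
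$$\overline F(y)e^{CK\lambda(y)^2}\le\overline F(x+z)\le\overline F^s(x)/z .$$
The probability is thus at most $CK^{\varepsilon-\gamma/2}\overline F^s(x)$. The sum over dyadic $K\ge x^\varepsilon$ is $o(\overline F^s(x))$.

*Case $B_k<bk+k^{1-\varepsilon}$.* By Lemma 8, the probability that this holds for some $k\in[K,2K)$ is at most $CKe^{-\Lambda(K^{1-3\varepsilon})}$. We also have $U_{2K}>x-U'_{2K}$. By (10), the events $\{U'_{2K}>x/2\}$ have total probability at most $Ce^{-cx^{1-4\varepsilon}}=o(\overline F(x))$, and we discard them.

Write now $\lambda=\lambda(x)$. Condition on $B$ and $U'_{2K}$, which are independent of $U_{2K}$. By (21) and (22), the conditional probability that $U_{2K}>x-U'_{2K}$ is at most
$$CK\overline F(x)\exp(\lambda U'_{2K}+CK\lambda^2).$$
By (10), $\mathbf Ee^{2\lambda U'_{2K}}\le Ce^{CK\lambda^2}$. The Cauchy–Schwarz inequality then bounds the probability of this case by
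$$CK^{3/2}\,\overline F(x)\exp\big(CK\lambda^2-\tfrac12\Lambda(K^{1-3\varepsilon})\big).\tag{23}$$
Put $t=\min(K^{1-3\varepsilon},x)$. Then $\Lambda(K^{1-3\varepsilon})\ge\lambda t$ and $K/t\le x^{6\varepsilon}$. Since $6\varepsilon<1-\theta$,
$$K\lambda^2\le x^{6\varepsilon}\lambda\,\Lambda(K^{1-3\varepsilon})=o\big(\Lambda(K^{1-3\varepsilon})\big).$$
The sum of (23) over dyadic $K\ge x^\varepsilon$ is therefore $o(\overline F(x))$. All these bounds are uniform in $N$, which completes the proof. □
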